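\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\Syz}{Syz}

\begin{document}

\title[The next to maximal global Tjurina number]
{The next to maximal global Tjurina number for projective hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane curve misses the du Plessis--Wall upper bound for the global Tjurina number by one exactly when it is nearly free. We extend this theorem of A. Dimca to hypersurfaces of degree $d$ in $\PP^n$ with isolated singularities. If $n\geq 3$ and the minimal degree $r$ of a Jacobian relation satisfies $2\leq r\leq d/2$, then the bound is either attained or missed by at least $2(r-1)(d-1)^{n-3}$. This gap is optimal for all $n$, $d$ and $r$. The hypersurfaces realizing it are characterized by the Hilbert series of their Milnor algebras and, for $r\geq 3$, by their syzygies. We also treat the case $r=1$, and we improve the du Plessis--Wall bound for $r\geq d/2$.
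\end{abstract}

\maketitle

\section{Introduction}

This paper takes up, in arbitrary dimension, the question settled for plane curves by A. Dimca in \cite{Dmax}: what happens just below the maximal global Tjurina number? Let $S=\C[x_0,\dots,x_n]$ and let $V:f=0$ be a hypersurface of degree $d\geq 3$ in $\PP^n$, {\it always assumed to have at most isolated singularities}. Write $f_0,\dots,f_n$ for the partial derivatives of $f$, $J_f$ for the ideal they generate, and $M(f)=S/J_f$ for the Milnor algebra. The global Tjurina number $\tau(V)$ equals $\dim M(f)_k$ for $k\gg 0$. The Jacobian relations form the graded module
$$AR(f)=\{(a_0,\dots,a_n)\in S^{n+1}\ :\ a_0f_0+\dots+a_nf_n=0\},$$
and $mdr(f)$ is the least degree of a nonzero element in it. We exclude cones, so that $mdr(f)\geq 1$. The basic estimate is due to A. A. du Plessis and C.T.C. Wall, see \cite{dPW99} for $n=2$ and \cite[Theorem 5.3]{dPW01} in general.

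\begin{thm}
\label{thmPW}
If $r=mdr(f)$, then
$$\tau(V)\leq \tau(r)_{max}:=(d-1)^n-r(d-r-1)(d-1)^{n-2}.$$
Equality holds if and only if the two smallest degrees in a minimal system of generators of $AR(f)$ add up to $d-1$.
\end{thm}

For $n=2$ equality means that the curve is free. In any dimension the bound is attained whenever $r<d/2$, see \cite[Section 3]{Dvers}. The next value for curves is described by \cite[Theorem 1.3]{Dmax}.

\begin{thm}
\label{thmD}
Let $n=2$ and $r=mdr(f)\leq d/2$. Then $\tau(V)=\tau(r)_{max}-1$ if and only if $V$ is nearly free, that is, $AR(f)$ is minimally generated by three relations of degrees $r$, $d-r$, $d-r$.
\end{thm}

Other proofs and the subsequent values for curves can be found in \cite{E}, \cite{JNS} and \cite{DStC}, and surfaces singular along a curve are studied in \cite{DmaxS}. For isolated singularities and $n\geq 3$, we know of no analog of Theorem \ref{thmD} when $r\geq 2$; see \cite{DStS} for a recent account. The hypersurfaces with $r=1$ and their Tjurina numbers are studied in \cite{dPW07}.

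It turns out that in higher dimensions a whole interval of values below $\tau(r)_{max}$ is forbidden. Put $[m]=1+t+\dots+t^{m-1}$, and define a polynomial $\Gamma(t)$ and the integer $\gamma=\Gamma(1)$ as follows:
$$
\begin{array}{lll}
\Gamma(t)=[2r-2]\,[d-1]^{n-3},\quad & \gamma=2(r-1)(d-1)^{n-3}\quad & \text{if } r\geq 2,\ n\geq 3,\\[2pt]
\Gamma(t)=[d-2]\,[d-1]^{n-4}, & \gamma=(d-2)(d-1)^{n-4} & \text{if } r=1,\ n\geq 4,\\[2pt]
\Gamma(t)=1, & \gamma=1 & \text{if } r=1,\ n=3.
\end{array}
$$
We denote by $H(M;t)$ the Hilbert series of a graded module $M$. Here is our main result.

\begin{thm}
\label{thm1}
Let $n\geq 3$, $d\geq 3$ and $1\leq r\leq d/2$.

\noindent (i) If $mdr(f)=r$, then either $\tau(V)=\tau(r)_{max}$ or
$$\tau(V)\leq \tau(r)_{max}-\gamma.$$

\noindent (ii) If $mdr(f)=r$, then $\tau(V)=\tau(r)_{max}-\gamma$ if and only if
$$H(M(f);t)=\frac{(1-3t^{d-1}+t^{d+r-1}+t^{2d-r-2})\,[d-1]^{n-2}}{(1-t)^3}-\frac{t^{2d-r-2}\,\Gamma(t)}{1-t}.$$

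\noindent (iii) There is a hypersurface $V:f=0$ of degree $d$ in $\PP^n$ with isolated singularities, $mdr(f)=r$ and $\tau(V)=\tau(r)_{max}-\gamma$.
\end{thm}

No restriction is imposed on the type of the singularities. The obvious candidates in (iii), obtained by adding $x_3^d+\dots+x_n^d$ to the equation of a nearly free curve, are not extremal: they miss $\tau(r)_{max}$ by $(d-1)^{n-2}>\gamma$. For $r\geq 2$ we use instead
$$f=x_0(x_0^{d-r-1}+x_1^{d-r-1})(x_1^r+x_0^{r-2}x_2x_3)+x_3^d+\dots+x_n^d.$$

Near freeness does reappear in the structure of the extremal hypersurfaces. Let $ER(f)$ be the module of essential relations, i.e. the quotient of $AR(f)$ by the submodule spanned by the Koszul relations.

\begin{thm}
\label{thm2}
Let $n\geq 3$ and $3\leq r=mdr(f)\leq d/2$. The following are equivalent.
\begin{enumerate}
\item $\tau(V)=\tau(r)_{max}-2(r-1)(d-1)^{n-3}$.

\item $ER(f)$ is minimally generated by four relations, of degrees $r$, $d-r$, $d-r$ and $d+r-3$.

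\item In suitable coordinates, $S/(f_0,f_1,f_2)$ has a graded free resolution
$$0\to S(r-2d)\to S(1-d-r)\oplus S(1+r-2d)^2\to S(1-d)^3\to S,$$
and $f_3$ lies in the ideal generated by the three entries of the leftmost map.
\end{enumerate}
\end{thm}

The shifts in (3) are those of a nearly free curve with exponents $(r,d-r)$.

It is asked in \cite[Section 3]{Dvers} and in \cite[Section 3]{DStS} how Theorem \ref{thmPW} can be improved when $r\geq d/2$. Our method gives the following answer, which is optimal for $r=d/2$. We do not claim optimality for larger $r$.

\begin{thm}
\label{thm3}
Let $n\geq 3$ and $r=mdr(f)$.

\noindent (i) If $r=d/2$, then $\tau(V)\leq\tau(r)_{max}-(d-2)(d-1)^{n-3}$, and this bound is attained for every $n$ and every even $d\geq 4$.

\noindent (ii) If $r\geq d/2$, then $\tau(V)<\frac34(d-1)^n$.
\end{thm}

In the second section we express $\tau(r)_{max}-\tau(V)$ as the length of an Artinian algebra which is nonzero in a high degree. The third section gives a sharp lower bound for such lengths, using reduction modulo $p$ and rank two bundles on generic complete intersection curves. Theorems \ref{thm1} and \ref{thm3} are proved in the fourth section, and Theorem \ref{thm2} in the last one.

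\section{Jacobian relations and the Bourbaki ideal}

We assume $n\geq 3$ and set $D=d-1$. Since $V$ is not a cone, every basis of $(J_f)_D$ is the list of partial derivatives of $f$ in some coordinate system. Fix a nonzero relation $\rho_1=(a_0,\dots,a_n)\in AR(f)_r$ with $1\leq r\leq d/2$, and put
$$R=S/(f_3,\dots,f_n),\qquad a=(a_0,a_1,a_2),\qquad \nabla=(f_0,f_1,f_2).$$
The rings $R$ and $S$ coincide in degrees $<D$.

\begin{definition}
The coordinates are {\it admissible} for $\rho_1$ if $f_3,\dots,f_n$ is a regular sequence and the forms $a_0,a_1,a_2,f_3,\dots,f_n$ have finitely many common zeros in $\PP^n$.
\end{definition}

\begin{lem}
\label{lemadm}
If $r=mdr(f)$, then general coordinates are admissible for $\rho_1$, and for them $R$ is a domain.
\end{lem}

\proof
The linear system $(J_f)_D$ has a finite base locus, so $n$ general members form a regular sequence. In particular the image of the gradient map has dimension at least $n-1$, and Bertini's theorem shows that the complete intersection $f_3=\dots=f_n=0$ is integral.

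Let $\Lambda\subset\C^{n+1}$ be the span of the last $n-2$ basis vectors. The common zeros in the definition are the points $x$ such that $\rho_1(x)\in\Lambda\subset\ker df(x)$. If $\rho_1(x)\neq 0$ and $df(x)\neq 0$, this is a condition of codimension $n$ on $\Lambda$. If $\rho_1(x)=0$ and $df(x)\neq 0$, it has codimension $n-2$. The points of this second kind form a set of dimension at most $n-2$, as the components of $\rho_1$ have no common factor. Finally $df(x)=0$ for finitely many $x$. A dimension count ends the proof.
\endproof

In the rest of this section the coordinates are admissible for $\rho_1$; we do not need $r=mdr(f)$. Then $R$ is a Gorenstein ring of dimension $3$, in which the components of $a$, and also those of $\nabla$, generate an ideal of grade at least $2$. Consider
$$\Syz=\{\rho\in R^3\ :\ \rho\cdot\nabla=0\}.$$
Keeping the first three components defines a surjection $AR(f)\to\Syz$, which is bijective in degrees $<D$.

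The following construction is the one used for curves in \cite{dPW99} and \cite{Dmax}, carried out over $R$. For $\rho\in\Syz$ one has $(a\times\rho)\times\nabla=0$. The grade condition on the Koszul complex of $\nabla$ gives a unique $v(\rho)\in R$ with $a\times\rho=v(\rho)\nabla$. The same condition for $a$ gives $\ker v=Ra\simeq R(-r)$. Hence there is an exact sequence
\begin{equation}
\label{es}
0\to R(-r)\xrightarrow{\ a\ }\Syz\xrightarrow{\ v\ }B(r-D)\to 0,
\end{equation}
where $B\subset R$ is a homogeneous ideal, the {\it Bourbaki ideal}. The three Koszul relations in $\Syz$ are mapped by $v$ to $\pm a_0,\pm a_1,\pm a_2$. Hence $\dim R/B\leq 1$. Moreover $ER(f)$ is the quotient of $\Syz$ by these three relations, because $f_3,\dots,f_n$ is a regular sequence. Therefore
\begin{equation}
\label{ER}
ER(f)/S\rho_1\simeq \big(B/(a_0,a_1,a_2)\big)(r-D).
\end{equation}
The sequence \eqref{es} and the equality $M(f)=R/(f_0,f_1,f_2)$ give
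\begin{equation}
\label{HS}
H(M(f);t)=\frac{(1-3t^D+t^{D+r}+t^{2D-r})[D]^{n-2}}{(1-t)^3}-t^{2D-r}H(R/B;t).
\end{equation}
Multiplying by $1-t$ and letting $t\to 1$ we get
\begin{equation}
\label{delta}
\delta:=\tau(r)_{max}-\tau(V)=\dim (R/B)_k\quad\text{for } k\gg 0.
\end{equation}

\begin{lem}
\label{lemCB}
Assume $B\neq R$ and let $\ell$ be a general linear form. Then $R/B$ is Cohen--Macaulay of dimension one, and the algebra $\overline A=R/(B,\ell)$, of length $\delta$, is nonzero in some degree
$$\geq (n-3)(D-1)+2r-3.$$
\end{lem}

\proof
The module $\Syz$ is a second syzygy, so it has depth at least $2$. By \eqref{es} the same holds for $B$. Hence $R/B$ has positive depth, and is Cohen--Macaulay of dimension one. At a minimal prime of $B$, the localization of $B$ has depth $1$ and that of $\Syz$ has depth $2$. So \eqref{es} does not split, and its class is a nonzero element of degree $D-2r$ in
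$$\operatorname{Ext}^1_R(B,R)=\operatorname{Ext}^2_R(R/B,R)=\omega_{R/B}\big(n+1-(n-2)D\big).$$
The $a$-invariant of $R/B$ is thus at least $(n-3)D+2r-n-1$. The top degree of $\overline A$ exceeds the $a$-invariant by one.
\endproof

The next lemma computes $B$ in the presence of a second order syzygy of nearly free type.

\begin{lem}
\label{lemcolon}
Let $\ell_1,\ell_2$ be an $R$-regular sequence of linear forms. Suppose that
\begin{equation}
\label{rel}
ha+\ell_1\rho_2+\ell_2\rho_3=0,
\end{equation}
where $h\in R_{d-2r+1}$, $\rho_2,\rho_3\in\Syz_{d-r}$ and $\rho_2\notin Ra$. Then $B=(\ell_1,\ell_2)R:h$.
\end{lem}

\proof
Applying $v$ to \eqref{rel} gives $v(\rho_2)=\lambda\ell_2$ and $v(\rho_3)=-\lambda\ell_1$ with $\lambda\in\C^*$. If $q=v(\rho)$, then $q\rho_2-\lambda\ell_2\rho=p_1a$ and $q\rho_3+\lambda\ell_1\rho=p_2a$ for some $p_1,p_2\in R$, and \eqref{rel} yields $qh+\ell_1p_1+\ell_2p_2=0$. Conversely, such an equality implies
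$$\ell_1(q\rho_2-p_1a)+\ell_2(q\rho_3-p_2a)=0.$$
Hence $q\rho_2-p_1a=\ell_2\rho$ for some $\rho\in R^3$. Then $\rho\in\Syz$ and $v(\rho)=\lambda q$.
\endproof

\section{A lower bound for the length of a Gorenstein algebra}

This section is devoted to the proof of the following result.

\begin{prop}
\label{propG}
Let $n\geq 3$, $D\geq 2$ and $b\geq 3$ be integers, and let $P$ be a polynomial ring in $n$ variables over $\C$. Let $A=P/I$ be a graded Artinian Gorenstein algebra of socle degree $(n-3)(D-1)+b-3$. Assume that the forms in $I_D$ have no common zero in $\PP^{n-1}$, and that $I$ contains a nonzero form of degree at most $b/2$. Then
$$\dim_\C A\geq (b-2)D^{n-3},$$
and equality implies $H(A;t)=[b-2]\,[D]^{n-3}$.
\end{prop}

Such a bound is predicted by the conjectures of Eisenbud, Green and Harris, see \cite{EGH} and \cite{CDS}. A proof of the Eisenbud--Green--Harris conjecture in characteristic zero has been announced in the preprint \cite{OAI}. The argument below is independent of it.

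\subsection{An estimate coming from the Frobenius map}
\label{setup}

Let $P$ be a polynomial ring in $N\geq 3$ variables over an algebraically closed field of characteristic zero. Let $\cc\subset P$ be generated by a regular sequence of forms $u_1,\dots,u_{N-2},g_1,g_2$, with $\deg u_i=e_i$ and $\deg g_1=\deg g_2=D$. Assume that the curve $C:u_1=\dots=u_{N-2}=0$, of degree $e=\prod e_i$, is integral, and let $\widehat C$ be its normalization. For a form $g$ of degree $2D-c$, where $c>0$, set $A=P/(\cc:g)$ and consider on $\widehat C$ the bundle
$$E=\ker\big((g,g_1,g_2):\OO\oplus\OO(D-c)^2\to\OO(2D-c)\big).$$
The first projection makes it an extension $0\to\OO(-c)\to E\to\OO\to 0$. If $E$ is semistable, put $\nu=c/2$. Otherwise let $-\nu e$ be the degree of the destabilizing line subbundle, so that $0\leq\nu<c/2$.

The next lemma combines two known ideas: Dutta's comparison of lengths under Frobenius on a complete intersection \cite{Du}, and the computation of Hilbert--Kunz multiplicities from syzygy bundles, due to Brenner \cite{Br} and Trivedi \cite{Tr}. We give a proof, since we need the case of equality.

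\begin{lem}
\label{lemF}
The length of $A$ is at least $e\nu(c-\nu)$. If equality holds and $\nu>0$, then for $0<t<1$ one has
$$(1-t)^NH(A;t)=(1-t^{\nu})(1-t^{c-\nu})\prod_i(1-t^{e_i}).$$
\end{lem}

\proof
Spread out the data over a finitely generated $\mathbb Z$-algebra. For arbitrarily large primes $p$ we obtain data of the same kind over an algebraically closed field of characteristic $p$, with the same degrees, the same series $H(A;t)$, the same genus of $\widehat C$ and the same $\nu$. For the last point one uses the openness of semistability \cite[Proposition 2.3.1]{HL}. We keep the notation. Below, $O(1)$ is bounded independently of $p$ and $m$, and $x_+=\max(x,0)$.

Let $Fr$ be the Frobenius morphism of $\widehat C$. We claim that
\begin{equation}
\label{h0}
h^0\big((Fr^*E)(m)\big)\leq e(m-p\nu)_++e\big(m-p(c-\nu)\big)_++O(1).
\end{equation}
If $E$ is not semistable, then $Fr^*E$ is an extension of line bundles of degrees $-p\nu e$ and $-p(c-\nu)e$, and \eqref{h0} is clear. Suppose $E$ is semistable, and let $L\subset Fr^*E$ be a line subbundle with $\deg L>-pce/2$. By Cartier descent $L$ is not preserved by the canonical connection, so there is a nonzero map $L\to(Fr^*E/L)\otimes\omega_{\widehat C}$. Thus $\mu_{max}(Fr^*E)\leq -pce/2+O(1)$. Now \eqref{h0} follows from the bound $h^0\leq 2(\mu_{max}+1)_+$ for rank two bundles.

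Put $T=P/(u_1,\dots,u_{N-2})$ and $T'=T/(g_1^p,g_2^p)$. If $\psi\in T_m$ and $\psi g^p=0$ in $T'$, then $\psi$ is the first component of a section of $(Fr^*E)(m)$. Since $T_m$ embeds in $H^0(\widehat C,\OO(m))$ and $\dim T_m\geq em-O(1)$, the rank of multiplication by $g^p$ on $T'_m$ is at least $ep\,w(m/p)-O(1)$ for $0\leq m\leq pc$, where
$$w(x)=x-(x-\nu)_+-(x-c+\nu)_+ .$$
On $[0,c]$, the function $w$ is the convolution of the characteristic functions of $[0,\nu]$ and $[0,c-\nu]$. Hence
$$\int_0^cw(x)\,dx=\nu(c-\nu),\qquad \int_0^cw(x)t^x\,dx=\frac{(1-t^\nu)(1-t^{c-\nu})}{(\log t)^2}.$$

The monomials $\prod u_i^{j_i}$ with $0\leq j_i<p$ define a filtration of $P/\cc^{[p]}$ by ideals, with quotients $T'(-\sum j_ie_i)$. The rank of a filtered map is at least the sum of the ranks on the quotients. On the other hand the Frobenius map of $P$ is flat, so $\cc^{[p]}:g^p=(\cc:g)^{[p]}$, and the quotient of $P$ by this ideal has Hilbert series $H(A;t^p)[p]^N$. It follows that the polynomial
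$$\Theta_p(t)=H(A;t^p)[p]^N-\prod_i\frac{1-t^{pe_i}}{1-t^{e_i}}\cdot\sum_{m=0}^{pc}\big(ep\,w(m/p)-O(1)\big)t^m$$
has nonnegative coefficients. In particular $0\leq\Theta_p(t^{1/p})\leq\Theta_p(1)$ for $0<t<1$. As $p\to\infty$, the number $p^{-N}\Theta_p(1)$ tends to $H(A;1)-e\nu(c-\nu)$, while $p^{-N}\Theta_p(t^{1/p})$ tends to
$$|\log t|^{-N}\Big((1-t)^NH(A;t)-(1-t^\nu)(1-t^{c-\nu})\prod_i(1-t^{e_i})\Big).$$
Both claims follow.
\endproof

\subsection{Proof of Proposition \ref{propG}}

For $n=3$ the algebra $A$ is nonzero in the degrees $0,\dots,b-3$, and the result is obvious. Let $n\geq 4$. We use induction on $b$. Choose a nonzero form $\varphi\in I$ of the least possible degree $k$, so that $1\leq k\leq b/2$.

\medskip
\noindent{\it Step 1: the case where $\varphi$ is reducible.}
Write $\varphi=\varphi_1\varphi_2$ with $\deg\varphi_i=k_i>0$. As $\varphi_i\notin I$, the algebra $A^{(i)}=P/(I:\varphi_i)$ is Gorenstein, with socle degree that of $A$ minus $k_i$. Its ideal contains $I$ and a nonzero form of degree $k-k_i\leq(b-k_i)/2$, and $b-k_i\geq 3$. So the induction hypothesis applies to $A^{(i)}$, with $b-k_i$ in place of $b$. Now $\varphi_1A\simeq A^{(1)}(-k_1)$, and $A/\varphi_1A$ surjects onto $A^{(2)}$. Hence
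$$\dim_\C A\geq(2b-k-4)D^{n-3}\geq(b-2)D^{n-3}.$$
Equality forces $b=4$, $k=2$ and
$$H(A;t)=tH(A^{(1)};t)+H(A^{(2)};t)=(1+t)[D]^{n-3}.$$

\medskip
\noindent{\it Step 2: a family of curves.}
From now on $X:\varphi=0$ is an integral hypersurface in $\PP^{n-1}$. Put $c=b-k$, so that $c\geq\max(k,2)$. Choose a subspace $W\subset I_D$ of dimension $n-1$ without base points on $X$. It defines a finite map $\Phi:X\to\PP^{n-2}$ and an Artinian complete intersection ideal $\cc=(\varphi,W)\subset I$. Since $A$ is Gorenstein, $I=\cc:g$ for a form $g$ whose degree is the difference of the two socle degrees, namely $2D-c$.

Let $\epsilon:\widehat X\to X$ be a resolution of singularities which coincides with the normalization over the smooth locus of the latter, and let $H$ be the pull-back of the hyperplane class. Let $\GG$ be the Grassmannian of lines in $\PP^{n-2}$, with its universal rank two quotient $W\otimes\OO_{\GG}\to Q$, and put
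$$\CC=\{(x,u)\in\widehat X\times\GG\ :\ \Phi(\epsilon(x))\in u\}.$$
The projection $\pi:\CC\to\widehat X$ is a $\PP^{n-3}$-bundle. If $\sigma:\CC\to\GG$ is the other projection, then $F=\sigma^*c_1(Q)$ is a relative hyperplane class for $\pi$. By Bertini's theorem, for a general line $u$ the complete intersection curve $C_u=\Phi^{-1}(u)$ is integral, of degree $kD^{n-3}$, and $\widehat C_u=\sigma^{-1}(u)$ is its normalization. The same holds for the geometric generic point of $\GG$.

The bundles of subsection \ref{setup} on these curves are the restrictions of
$$\EE=\ker\big(\OO_{\CC}\oplus\sigma^*Q((D-c)H)\to\OO_{\CC}((2D-c)H)\big),$$
where the map is given by $g$ and by evaluation. There is an exact sequence
\begin{equation}
\label{ext}
0\to\OO_{\CC}(F-cH)\to\EE\to\OO_{\CC}\to 0.
\end{equation}
Let $\nu$ be the number attached to the geometric generic fiber of $\sigma$, and put $\beta=k\nu\leq kc/2$. Lemma \ref{lemF} gives
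\begin{equation}
\label{vol}
\dim_\C A\geq\beta\Big(c-\frac{\beta}{k}\Big)D^{n-3}.
\end{equation}
In Steps 3 and 4 we prove that
\begin{equation}
\label{beta}
\beta\geq\min(k,2).
\end{equation}

\medskip
\noindent{\it Step 3: if \eqref{beta} fails, the destabilizing subbundle comes from $\widehat X$.}
This step is modeled on the proof of Bogomolov's restriction theorem. Assume $\beta<\min(k,2)$. Since $kc/2\geq\min(k,2)$, the bundle on the generic fiber is not semistable. Its destabilizing subbundle is unique, hence defined over $\C(\GG)$, and it extends to a saturated invertible subsheaf of $\EE$. As $\nu<c$, this subsheaf maps nontrivially to $\OO_\CC$ in \eqref{ext}. So it is $\OO_{\CC}(-\Delta)$ for an effective divisor $\Delta$. Write
$$\Delta\sim\pi^*Z+jF,$$
with $Z$ a divisor on $\widehat X$. Restricting to a general fiber of $\pi$ gives $j\geq 0$. Restricting to a fiber of $\sigma$ gives $\beta=Z\cdot H^{n-3}$. Thus $\beta$ is an integer, and either $\beta=0$, or $\beta=1$ and $k\geq 2$.

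Let $Y\subset\widehat X$ be the preimage of a general plane in $\PP^{n-2}$. It is a smooth irreducible surface of class $(DH)^{n-4}$. Let $Y'\subset\CC$ be the part of $\CC$ lying over a general pencil of lines in this plane; it is a blow-up of $Y$. On $Y'$ one has
$$F^2=0,\quad FH=kD^{n-3},\quad FZ=\beta D^{n-3},\quad ZH=\beta D^{n-4},\quad Z^2\leq\frac{\beta^2}{k}D^{n-4},$$
where the inequality is the Hodge index theorem on $Y$. The given section of $\EE(\Delta)$ vanishes in codimension at least two. By Kleiman's transversality theorem on $\GG$, it has finitely many zeros on $Y'$. Hence $c_2(\EE(\Delta))=\Delta(\Delta+F-cH)$ has nonnegative degree on $Y'$, which gives
$$jD(kc-2\beta)\leq\beta\Big(D-c+\frac{\beta}{k}\Big)<D.$$
Since $kc-2\beta$ is a positive integer, $j=0$. Therefore $\Delta=\pi^*Z$ for an {\it effective} divisor $Z$ on $\widehat X$.

\medskip
\noindent{\it Step 4: a partial derivative of $\varphi$ lies in $I$.}
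If $\beta=0$, all the components of $Z$ are contracted by $\epsilon$; choose any vector $\xi$ with $\psi:=\partial_\xi\varphi\neq 0$. If $\beta=1$, exactly one component of $Z$ is not contracted. It has multiplicity one, and its image is a linear space $L\subset X$ of dimension $n-3\geq 1$. In this case choose $[\xi]\in L$ with $\psi:=\partial_\xi\varphi\neq 0$. This is possible, for otherwise $\varphi$ would be a binary form of degree $k\geq 2$, hence reducible.

Let $X^\circ$ be obtained from $X$ by deleting $[\xi]$ and the image of the singular locus of the normalization. Its complement has codimension at least two, and $\epsilon$ is finite over $X^\circ$. We claim that
\begin{equation}
\label{cond}
\psi\cdot\epsilon_*\OO_{\widehat X}(Z)\subset\OO_X(k-1)\quad\text{on } X^\circ.
\end{equation}
Every point of $X^\circ$ lies in an affine chart with coordinates $z_1,\dots,z_{n-1}$ such that $\partial_\xi=\partial/\partial z_1$. Put $\eta=dz_2\wedge\dots\wedge dz_{n-1}$. The dualizing sheaf $\omega_X$ is generated in this chart by $\eta/\psi$, and it contains $\epsilon_*\omega_{\widehat X}$. Over $X^\circ$ the form $\epsilon^*\eta$ vanishes along $Z$: this is vacuous if $\beta=0$, and if $\beta=1$ it holds because the projection $(z_2,\dots,z_{n-1})$ contracts $L$. So for a local section $\alpha$ of $\epsilon_*\OO_{\widehat X}(Z)$, the form $\alpha\eta=(\alpha\psi)\,\eta/\psi$ lies in $\omega_X$. This proves \eqref{cond}.

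Take a general line $u$. Then $C_u\subset X^\circ$. Let $g_1,g_2\in W$ induce a basis of $Q_u$. The inclusion $\OO_\CC(-\pi^*Z)\subset\EE$ shows that $g=\alpha_1g_1+\alpha_2g_2$ on $\widehat C_u$, with $\alpha_i$ sections of $\OO_{\widehat C_u}((D-c)H+Z)$. Since $\epsilon$ is finite over $X^\circ$, these sections extend to $\widehat X$ locally over $X^\circ$. By \eqref{cond}, the products $\psi\alpha_i$ are then regular sections on $C_u$ itself. They are restrictions of forms, as $C_u$ is a complete intersection. Hence $\psi g\in\cc$, that is $\psi\in I$. This contradicts the minimality of $k$, and \eqref{beta} is proved.

\medskip
\noindent{\it Step 5: conclusion.}
The right hand side of \eqref{vol} is strictly increasing for $0\leq\beta\leq kc/2$. If $k=1$, it is at least $(c-1)D^{n-3}=(b-2)D^{n-3}$, with equality only for $\nu=1$. If $k\geq 2$, it is at least
$$\Big(2c-\frac4k\Big)D^{n-3}\geq(c+k-2)D^{n-3}=(b-2)D^{n-3},$$
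with equality only for $c=k=2$ and $\nu=1$. In both cases, if $\dim_\C A=(b-2)D^{n-3}$, then Lemma \ref{lemF} gives
$$(1-t)^nH(A;t)=(1-t)^2(1-t^{b-2})(1-t^D)^{n-3}.$$
This ends the proof of Proposition \ref{propG}. \qed

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm1} (i) and (ii)}

Choose $\rho_1$ of degree $r=mdr(f)$ and admissible coordinates. If $B=R$, then $\delta=0$. Assume $B\neq R$ and let $\overline A$ be as in Lemma \ref{lemCB}, so that $H(R/B;t)=H(\overline A;t)/(1-t)$. By \eqref{HS} and \eqref{delta} it is enough to show that $\dim_\C\overline A\geq\gamma$, and that equality implies $H(\overline A;t)=\Gamma(t)$. This is obvious when $r=1$ and $n=3$.

Write $\overline A=P/\overline I$, where $P=S/(\ell)$ has $n$ variables. The ideal $\overline I$ contains $a_0,a_1,a_2,f_3,\dots,f_n$. These forms have degree at most $D$ and no common zero in the hyperplane $\ell=0$. Hence $\overline I_D$ has no base points, and $a_0,a_1,a_2$ span a subspace of dimension at least two in $\overline I_r$. By Lemma \ref{lemCB}, $\overline A_s\neq 0$ for $s=(n-3)(D-1)+2r-3$. A nonzero linear form on $\overline A_s$ defines a Gorenstein quotient $A$ of $\overline A$ with socle degree $s$.

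If $r\geq 2$, apply Proposition \ref{propG} to $A$ with $b=2r$. If $r=1$ and $n\geq 4$, then $A$ is the quotient of a polynomial ring in $n-1$ variables by an ideal containing a nonzero linear form, and $s=(n-4)(D-1)+d-3$. Apply Proposition \ref{propG} with $n-1$ variables and $b=d$. In both cases $\dim_\C\overline A\geq\dim_\C A\geq\gamma$. If $\dim_\C\overline A=\gamma$, then $\overline A=A$ has Hilbert series $\Gamma(t)$. \qed

\subsection{Proof of Theorem \ref{thm1} (iii)}

Adding to $f$ the $d$-th power of a new variable multiplies both $\tau(V)$ and $\tau(r)_{max}$ by $D$, and it does not change $mdr(f)$ when $mdr(f)<D$. It is therefore enough to treat $n=3$ for $r\geq 2$, and $n=3,4$ for $r=1$.

\medskip
\noindent{\it The case $r\geq 2$.}
Use coordinates $x,y,z,w$, put $m=d-r\geq r$, and let
$$f=U\cdot(y^r+x^{r-2}zw)+w^d,\qquad U=x(x^{m-1}+y^{m-1}).$$
Since $xf_x+yf_y+2zf_z=d(f-w^d)$, every singular point lies in the plane $w=0$. There $f_x$ and $f_y$ are the partial derivatives of $Uy^r$, whose only multiple factor is $y$. On the line $y=w=0$ one has $f_w=x^{d-2}z$. So $V$ has exactly two singular points.

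The vector
$$a=\big(x^{r-1}w,\ x^{r-2}yw,\ -d\,y^r-(d-2)x^{r-2}zw\big)$$
is a relation of degree $r$ among $f_x,f_y,f_z$. Its zeros lie on the lines $y=w=0$ and $x=y=0$, and $f_w$ does not vanish identically on either of them. Hence the coordinates are admissible for $\rho_1=(a,0)$, with $R=S/(f_w)$, and $y,w$ is an $R$-regular sequence.

Consider the derivation $\theta=\theta_1\partial_x+\theta_2\partial_y$, where
$$\theta_1=(d-1)xy^{m-2},\qquad \theta_2=-y^{m-1}-d\,x^{m-1}.$$
One has $y\theta_1-x\theta_2=d\cdot U$ and $\theta(U)=ry^{m-2}U$. With $\kappa=r+(r-2)(d-1)$, it follows that
$$\theta(Uy^r)=-rd\,x^{m-1}y^{r-1}U,\qquad \theta(Ux^{r-2})=\kappa\,y^{m-2}Ux^{r-2}.$$
Therefore
$$\rho_2=\big(w\theta_1,\ w\theta_2,\ rd\,x^{m-r+1}y^{r-1}-\kappa\,y^{m-2}zw\big)$$
is a relation of degree $m<D$ among $f_x,f_y,f_z$. It is not a multiple of $a$, since $y\theta_1\neq x\theta_2$. Put $h=rx^{m-r+1}$. The vector $ha+y\rho_2$ is divisible by $w$, so $ha+y\rho_2+w\rho_3=0$ for a third relation $\rho_3$. By Lemma \ref{lemcolon}, the preimage of $B$ in $S$ is
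$$(y,w,x^{d-2}z):x^{d-2r+1}=(y,w,x^{2r-3}z).$$
Thus $\delta=2r-2$. As $B\neq R$, the sequence \eqref{es} shows that $\Syz$ and $Ra$ coincide in degrees $\leq D-r$. Since $r-1\leq D-r$, we get $AR(f)_{r-1}=0$, and so $mdr(f)=r$.

\medskip
\noindent{\it The case $r=1$.}
Put $x'=(x_2,\dots,x_n)$. Let $G=x_2^{d-1}x_3$ if $n=3$, and $G=x_2(x_3^{d-1}+x_4^{d-1})$ if $n=4$. The Jacobian scheme of $G$ in $\PP^{n-2}$ is finite, of length $\tau_G=D-1$ and $\tau_G=(D-1)^2+D$ respectively. Take
$$f=G(x')+x_0x_1\,G'(x_0x_1,x'),$$
where $G'(x_0x_1,x')$ is a general form of degree $d-2$ which is a polynomial in $x_0x_1$ and $x'$. By Bertini's theorem, a singular point satisfies $x_0x_1=0$ or $x'=0$. The polynomial $f$ contains the monomial $(x_0x_1)^{d/2}$ or $(x_0x_1)^{(d-1)/2}x_2$, so there is no singular point with $x'=0$ and $x_0x_1\neq 0$. On $x_0x_1=0$ one has $f_i=\partial G/\partial x_i$ for $i\geq 2$ and $(f_0,f_1)=G'(0,x')(x_1,x_0)$. As $G'(0,x')$ does not vanish on the Jacobian scheme of $G$, the singularities of $V$ are isolated.

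Write $f_0=x_1q$ and $f_1=x_0q$, with $\deg q=D-1$. Then $q,f_2,\dots,f_n$ is a regular sequence, and there is an exact sequence
$$0\to \frac{S}{(x_0,x_1,f_2,\dots,f_n)}(1-D)\xrightarrow{\ q\ }M(f)\to\frac{S}{(q,f_2,\dots,f_n)}\to 0.$$
Hence $\tau(V)=\tau_G+(D-1)D^{n-1}$, that is $\tau(1)_{max}-\tau(V)=D^{n-2}-\tau_G=\gamma$. Finally $x_0f_0=x_1f_1$, and $V$ is not a cone because $\tau(V)<D^n$. So $mdr(f)=1$. \qed

\subsection{Proof of Theorem \ref{thm3}}

Let $r=d/2$. If $B=R$, then \eqref{es} gives a nonzero relation of degree $D-r=r-1$, which is impossible. So $\delta>0$ by Lemma \ref{lemCB}, and (i) follows from Theorem \ref{thm1}.

We prove (ii). By the theorems of Noether and Lefschetz, there is a smooth hypersurface $X:\varphi=0$ of degree $2D\geq 4$ in $\PP^n$ which avoids the singular points of $V$ and whose Picard group is generated by $\OO(1)$. Let $\GG$ now be the Grassmannian of $(n-2)$-dimensional subspaces $W\subset(J_f)_D$, and let $K=\C(\GG)$. The pairs $(x,W)$ such that $W$ vanishes at $x\in X$ form a Grassmann bundle over $X$. Its Picard group is generated by $\OO(1)$ and by the pull-back of the Pl\"ucker class. Hence its generic fiber $C$ over $\GG$ is a smooth complete intersection curve over $K$, of degree $e=2D^{n-1}$, with Picard group generated by $\OO_C(1)$.

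Complete a basis of the generic $W$ to a basis of $(J_f)_D\otimes K$ by forms $g,g_1,g_2$, where $g_1,g_2$ have no common zero on $C$. We are in the situation of subsection \ref{setup}, with $c=D$. If $E$ is not semistable, its destabilizing subbundle is defined over $K$, so it is $\OO_C(-\nu)$ for an integer $\nu<D/2$. This gives a nonzero relation of degree $\nu$ among $g,g_1,g_2$ modulo $(\varphi,W)$. As $\nu+D<\deg\varphi$, it is a Jacobian relation with coefficients in $K$, contradicting $r\geq d/2$. So $\nu=D/2$, and Lemma \ref{lemF} gives
$$2D\cdot\frac{D^n}{4}\leq H(A;1)=2D\cdot D^n-\dim_\C M(f)/\varphi M(f)\leq 2D\big(D^n-\tau(V)\big).$$
Thus $\tau(V)\leq\frac34D^n$. If equality held, the formula in Lemma \ref{lemF} would show that $D$ is even and that $(\varphi,W,g_1,g_2):g$ contains a nonzero form of degree $D/2$. This would again give a Jacobian relation of degree less than $r$. \qed

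\section{A characterization by syzygies}

In this section we prove Theorem \ref{thm2}. The assumption $3\leq r\leq d/2$ is used through the inequalities
$$r<2r-2<D\qquad\text{and}\qquad d-r+1<D.$$
In the first two implications, $\rho_1$ is a relation of degree $r$ and the coordinates are general, as in Lemma \ref{lemadm}.

\subsection{Proof of (1) $\Rightarrow$ (2)}

Let $\widetilde B\subset S$ be the preimage of $B$. By Theorem \ref{thm1} (ii) and \eqref{HS},
$$H(S/\widetilde B;t)=\frac{(1-t)^2(1-t^{2r-2})(1-t^D)^{n-3}}{(1-t)^{n+1}}.$$
So $\widetilde B$ contains two independent linear forms $\ell_1,\ell_2$, it coincides with $(\ell_1,\ell_2)$ in degrees $<2r-2$, and it contains a form $q\notin(\ell_1,\ell_2)$ of degree $2r-2$. In particular $a_0,a_1,a_2\in(\ell_1,\ell_2)$, and hence $(\ell_1,\ell_2,f_3,\dots,f_n)$ has height $n$. It follows that $\ell_1,\ell_2,q$ and $n-3$ general linear combinations of $f_3,\dots,f_n$ form a regular sequence in $\widetilde B$. They generate $\widetilde B$, by comparison of Hilbert series. Therefore $B/(a_0,a_1,a_2)$ is minimally generated by $\ell_1,\ell_2,q$. The class of $\rho_1$ is a nonzero element of least degree in $ER(f)$, so (2) follows from \eqref{ER}. \qed

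\subsection{Proof of (2) $\Rightarrow$ (3)}

By \eqref{ER}, the module $B/(a_0,a_1,a_2)$ is minimally generated by two linear forms $\ell_1,\ell_2$ and a form $q$ of degree $2r-2$. In particular $B\neq R$ and $q\notin(\ell_1,\ell_2)$. Choose $\rho_2,\rho_3\in\Syz_{d-r}$ with $v(\rho_2)=\ell_2$ and $v(\rho_3)=-\ell_1$. By \eqref{es} they satisfy a relation \eqref{rel}. This relation has degree $d-r+1<D$, so it holds in $S^3$.

Suppose $h=h_1\ell_1+h_2\ell_2$. Then $\rho_2+h_1a=\ell_2\rho$ for some $\rho\in S^3$. Since $R$ is a domain, $\rho\in\Syz$ and $v(\rho)=1$, a contradiction. So $h,\ell_1,\ell_2$ is a regular sequence in $S$, and \eqref{rel} gives $a_0,a_1,a_2\in(\ell_1,\ell_2)$. Hence $\ell_1,\ell_2$ is $R$-regular, and Lemma \ref{lemcolon} shows that
$$hq\in(\ell_1,\ell_2,f_3,\dots,f_n).$$
The form $hq$ has degree $D$ and is not in the prime ideal $(\ell_1,\ell_2)$. After a change of basis in the span of $f_3,\dots,f_n$, we may thus assume $f_3\in(h,\ell_1,\ell_2)$.

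Taking cross products in \eqref{rel}, we find a vector $\nabla'\in S_D^3$ such that
$$a\times\rho_2=\ell_2\nabla',\qquad a\times\rho_3=-\ell_1\nabla',\qquad \rho_2\times\rho_3=h\nabla'$$
in $S^3$. The first equality shows that $\nabla'=\nabla$ in $R^3$. After adding to $f_0,f_1,f_2$ suitable linear combinations of $f_3,\dots,f_n$, we may assume $\nabla'=\nabla$ in $S^3$. Then
$$0\to S\xrightarrow{(h,\ell_1,\ell_2)^T}S^3\xrightarrow{(a,\rho_2,\rho_3)}S^3\xrightarrow{\ \nabla\ }S$$
is a complex, with the shifts stated in (3). The ideal $(h,\ell_1,\ell_2)$ has height $3$. The ideal $(f_0,f_1,f_2)$ has height at least $2$, because $J_f$ has height at least $n$. The $2\times 2$ minors of the middle matrix generate the product of these two ideals. The complex is therefore exact, by the Buchsbaum--Eisenbud criterion \cite[Theorem 20.9]{Eis}. \qed

\subsection{Proof of (3) $\Rightarrow$ (1)}

Denote the maps of the resolution as in the complex above, so that \eqref{rel} holds in $S^3$. By the Buchsbaum--Eisenbud criterion, $\mathfrak a=(h,\ell_1,\ell_2)$ has height $3$. The rows of the middle matrix are relations among $h,\ell_1,\ell_2$. So all its entries lie in $\mathfrak a$, and those of $a$ lie in $(\ell_1,\ell_2)$. The construction of $v$ also works over $S$, and \eqref{rel} gives $a\times\rho_2=\lambda\ell_2\nabla$ with $\lambda\in\C$. Here $\lambda\neq 0$, since the middle matrix has rank two. Thus $\ell_2f_i\in\mathfrak a^2$ for $i=0,1,2$. As $\mathfrak a/\mathfrak a^2$ is free over $S/\mathfrak a$ with basis $h,\ell_1,\ell_2$, we get $f_0,f_1,f_2\in\mathfrak a$.

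We may therefore add general linear combinations of $f_0,f_1,f_2$ to $f_3,\dots,f_n$ without losing the condition $f_3\in\mathfrak a$. The span of $f_3,\dots,f_n$ is then a general subspace of dimension $n-2$ in $(J_f)_D$. The relation $\rho_1=(a,0,\dots,0)$ has degree $r=mdr(f)$, so its zero set has dimension at most $n-2$. Hence the coordinates are admissible for $\rho_1$, and $\ell_1,\ell_2$ is $R$-regular. Write $f_3\equiv hq$ modulo $(\ell_1,\ell_2)$, with $\deg q=2r-2$. By Lemma \ref{lemcolon}, the preimage of $B$ in $S$ is
$$(\ell_1,\ell_2,hq,f_4,\dots,f_n):h=(\ell_1,\ell_2,q,f_4,\dots,f_n).$$
This is a complete intersection of degree $(2r-2)D^{n-3}$, and (1) follows from \eqref{delta}. \qed

\begin{rk}
The condition on $f_3$ in (3) cannot be dropped. If $f$ is the sum of $x_3^d+\dots+x_n^d$ and the equation of a nearly free curve with exponents $(r,d-r)$, then $S/(f_0,f_1,f_2)$ has the required resolution, but $\tau(V)=\tau(r)_{max}-(d-1)^{n-2}$.
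\end{rk}

\end{document}
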